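\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem*{notation*}{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\dv}{div}

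\begin{document}

\title[Non-ample Hodge bundles and large monodromy]{Non-ample Hodge bundles and large monodromy in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every prime $p$, every $g\geq 2$ and every $n\geq 1$, we construct a generically ordinary, principally polarized abelian scheme of relative dimension $g$ over a smooth projective curve over $\overline{\F}_p$ which has open symplectic monodromy and contains $\mu_{p^n}^{g-1}$. Its Hodge bundle has a trivial quotient of rank $g-1$, the largest possible, and its moduli map has infinitesimal deformations whose order grows with $n$. Thus the ampleness and rigidity theorems of complex Hodge theory fail for ordinary families with large monodromy in every characteristic and every dimension $g\geq 2$. This answers two questions of Cheng, who found an example for $p=2$ and $g=3$. The proof contracts part of the non-ordinary divisor on an Igusa cover of a surface.
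\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $A\to C$ be a principally polarized abelian scheme of relative dimension $g$ over a smooth projective curve, with Hodge bundle $E$. Over $\mathbb{C}$, suppose that the monodromy is Zariski dense in $\Sp_{2g}$. Then $E$ is ample, by the Fujita decomposition \cite{Fuj}, and the moduli map of $A$ has no first order deformations, by Faltings' rigidity theorem \cite{Fal}.

In characteristic $p$, the supersingular families of Moret-Bailly \cite{MB} show that $E$ need not even be nef. One expects better behavior from families with ordinary generic fiber, and for these R\"ossler \cite{Ros1} proved that $E$ is nef, and that it is ample if some fiber has $p$-rank zero. Yuan \cite{Yua} showed that a family with no constant factor is \emph{isogenous} to one with ample Hodge bundle. R\"ossler asked whether an ordinary family with no constant factor can itself have a non-ample Hodge bundle \cite[Remark 2.4]{Ros2}, and Helm \cite{Hel} found that it can. Helm's family lives on a Shimura curve, and so has small monodromy. Shankar then asked whether large monodromy is enough to give infinitesimal rigidity. Cheng \cite[Theorem 1.12]{Che} recently gave a counterexample for $p=2$ and $g=3$, using a feature of hyperelliptic curves that is particular to characteristic two, and posed the following.

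\begin{question}[{\cite[Remarks 1.13 and 1.16]{Che}}]\label{q:cheng}
Let $p$ be any prime and let $g\geq 2$.
\begin{enumerate}
\item Is there a generically ordinary family over a proper curve, with monodromy group $\Sp_{2g}$ and with moduli map of non-zero differential, which is not infinitesimally rigid and whose Hodge bundle is not ample?
\item Does the moduli space of pairs consisting of a principally polarized abelian variety and a multiplicative subgroup of order $p$ receive a finite map from a proper curve, such that the induced family is generically ordinary with monodromy group $\Sp_{2g}$?
\end{enumerate}
\end{question}

We show that both answers are yes, and that the multiplicative subgroup can be taken of maximal rank and arbitrary exponent. Write $k=\overline{\F}_p$, fix $N\geq 3$ prime to $p$, and let $\cA$ be the moduli space over $k$ of principally polarized abelian varieties of dimension $g$ with symplectic level $N$ structure. We say that a family over $C$ has \emph{open monodromy} if its prime-to-$p$ Tate module gives $\pi_1(C)$ open image in $\prod_{\ell\neq p}\Sp_{2g}(\Z_\ell)$. The geometric generic fiber then has endomorphism ring $\Z$.

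\begin{thm}\label{thm:main}
Let $p$ be a prime, $g\geq 2$ and $n\geq 1$. There are a smooth projective connected curve $C/k$ and a generically unramified morphism $\varphi\colon C\to\cA$ such that the induced abelian scheme $A\to C$ has the following properties.
\begin{enumerate}
\item The generic fiber is ordinary, and every fiber has $p$-rank at least $g-1$.
\item The monodromy is open.
\item $A$ has a closed subgroup scheme isomorphic to $\mu_{p^n}^{g-1}\times C$.
\end{enumerate}
\end{thm}

Taking a copy of $\mu_p$ inside the subgroup in (3) answers Question~\ref{q:cheng}(2). The next statement answers Question~\ref{q:cheng}(1).

\begin{cor}\label{cor:main}
Let $\varphi$ and $A$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item There is an exact sequence
\[
0\to\det E\to E\to\cO_C^{\oplus(g-1)}\to 0.
\]
In particular $E$ is not ample. Any isogeny from $A$ to an abelian scheme with ample Hodge bundle has degree at least $p^{n(g-1)}$.
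\item The space $H^0(C,\varphi^*T_{\cA})$ of first order deformations of $\varphi$ has dimension $g(g-1)/2$.
\item The scheme $\underline{\Hom}(C,\cA)$ has a closed subscheme supported at $[\varphi]$ and isomorphic to $\mu_{p^n}^{g(g-1)/2}$.
\end{enumerate}
\end{cor}

\begin{rmk}
The rank $g-1$ cannot be improved, since $\det E$ has positive degree on any non-constant family. For the same reason there is no example with $g=1$.
\end{rmk}

\begin{rmk}
By \cite[Theorem 1.1]{Che}, the map $\varphi$ does not move in a positive dimensional family. Part (3) of the corollary therefore produces isolated points of Hom schemes with arbitrarily large multiplicity, for fixed $p$ and $g$. The curve depends on $n$, and we make no attempt to bound its genus.
\end{rmk}

Here is an outline of the proof. The $p$-adic Tate module $T$ of the geometric generic fiber has rank $g$. At a fiber of $p$-rank $g-1$, one line in $T$ specializes to zero, and we call it a \emph{vanishing line}. Up to an \'etale cover, property (3) says that all the vanishing lines are congruent modulo $p^n$. A $p$-power isogeny lets us replace $T$ by another lattice in $T\otimes\Q$. By stretching the lattice, we reduce to finding a curve whose vanishing lines all stay away from one hyperplane modulo $p^2$. Cheng's example likewise starts from a torsion section that vanishes on no fiber.

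A general complete intersection curve in $\cA$ has vanishing lines in every direction, so we begin with a general \emph{surface} and pass to the cover on which the $p^2$-torsion points are defined. There the divisor of the Hasse invariant breaks into components, each labelled by its vanishing line. The whole divisor is ample. However, a comparison of the kernel and cokernel of Verschiebung shows that the part with a given line modulo $p$ has negative normal bundle. An averaging argument extends this negativity to the union of all the components whose line lies in a given hyperplane modulo $p^2$. Over $\overline{\F}_p$ such a configuration can be contracted, by results of Artin and Keel. A general hyperplane section of the contracted surface misses these components and still has open monodromy.

\begin{notation*}
For an abelian scheme $A$ in characteristic $p$, we write $E$ for the bundle of invariant differentials, $\lambda=\det E$, and $V\colon E\to E^{(p)}$ for pullback by Verschiebung. The Hasse invariant is the section $h=\det V$ of $\lambda^{p-1}$. We write $f(y)$ for the $p$-rank of the fiber at $y$. The $a$-number of the fiber is the corank of $V$ at $y$. A \emph{line} in a free module over $\Z/p^m$ or $\Z_p$ is a free direct summand of rank one.
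\end{notation*}

\section{Vanishing torsion}\label{sec:torsion}

\subsection{Specialization}\label{sec:spec}
Let $X$ be a normal variety over $k$ with function field $K$, and let $A\to X$ be a principally polarized abelian scheme with ordinary generic fiber. Fix $m\geq 1$, and assume that every point of
\[
M=A[p^m](\overline K)\cong(\Z/p^m)^g
\]
is $K$-rational. Since $A[p^m]$ is finite over $X$ and $X$ is normal, each element of $M$ extends to a section over $X$.

\begin{defn}
For a point $y\in X$, not necessarily closed, $M_y\subset M$ is the subgroup of sections that vanish at $y$.
\end{defn}

\begin{lem}\label{lem:spec}
Specialization identifies $M/M_y$ with $A[p^m](\overline{k(y)})$. Thus $M_y$ is a free direct summand of rank $g-f(y)$. If $z$ lies in the closure of $y$, then $M_y\subset M_z$.
\end{lem}

\begin{proof}
As $A[p^m]$ is flat over $X$, its generic fiber is dense, so the sections in $M$ cover it as a set. Specialization is therefore surjective, and its target is free over $\Z/p^m$ of rank $f(y)$. The last assertion holds because the zero section is closed.
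\end{proof}

An element $\tau\in M[p]$ defines a homomorphism $A[p]\to\mu_p$ through the Weil pairing. The invariant differentials of $A[p]$ are those of $A$, so pulling back $dt/t$ gives a section $s_\tau\in H^0(X,E)$.

\begin{lem}\label{lem:dlog}
We have $V(s_\tau)=s_\tau^{(p)}$. If $\tau_1,\dots,\tau_j\in M[p]$ are linearly independent over $\F_p$ modulo $M_y$, then $s_{\tau_1}(y),\dots,s_{\tau_j}(y)$ are linearly independent over $k(y)$. Moreover, $s_\tau(y)=0$ if and only if $\tau\in M_y$.
\end{lem}

\begin{proof}
The first claim holds because Verschiebung is functorial and is the identity on $\mu_p$. The construction commutes with base change, so for the rest we may work over $\overline{k(y)}$. There $A[p]$ has a maximal multiplicative direct factor $\mu_p^{f(y)}$, and the Weil pairing identifies the points of $A[p]$ with the characters of this factor. A basis of its character group gives a basis of its invariant differentials.
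\end{proof}

We also need a standard consequence of the polarization; compare \cite[\S 2.2]{Che}.

\begin{lem}\label{lem:dual}
Let $A$ be a principally polarized abelian scheme over an integral projective curve $\Gamma$, all of whose fibers have $a$-number one. Then $\ker V$ is a line subbundle of $E$, and
\[
\deg(\ker V)=-\frac{p-1}{2}\,\deg\lambda.
\]
\end{lem}

\begin{proof}
The map $V$ has constant rank on a reduced scheme, so its kernel and cokernel are line bundles. Let $\cH=H^1_{\mathrm{dR}}(A/\Gamma)$, with the perfect alternating pairing given by the polarization. Verschiebung gives a surjection $\cH\to E^{(p)}$ extending $V$. Its kernel $\mathcal{N}$ is the conjugate filtration, and both $E$ and $\mathcal{N}$ are Lagrangian in $\cH$. Hence
\[
\coker V=\cH/(E+\mathcal{N})\cong(E\cap\mathcal{N})^\vee=(\ker V)^\vee.
\]
Now take degrees in $0\to\ker V\to E\to E^{(p)}\to\coker V\to0$.
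\end{proof}

\subsection{Multiplicative subgroups over a curve}\label{sec:curves}
Let $C$ be a smooth projective connected curve with function field $K$, and let $A\to C$ be principally polarized and generically ordinary. Put
\[
T=T(A)=\varprojlim_m A[p^m](\overline K)\cong\Z_p^g.
\]
A place $v$ of $\overline K/k$ lies over a point $x\in C(k)$. Let $T_v$ be the kernel of the specialization map $T\to\varprojlim A_x[p^m](k)$ at $v$. By Lemma~\ref{lem:spec}, applied on finite covers of $C$, this map is surjective. So $T_v$ is a direct summand of rank $g-f(x)$, and $T_v/p^m$ is the kernel of specialization on $A[p^m](\overline K)$.

The submodules $T_v$ do not change under pullback to a finite cover of $C$, separable or not. An isogeny $A\to A'$ induces isomorphisms on the rational Tate modules of all fibers, so it identifies $T(A)_v\otimes\Q$ with $T(A')_v\otimes\Q$.

\begin{lem}\label{lem:criterion}
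Suppose that
\[
\Lambda=T\big/\big(p^nT+\textstyle\sum_vT_v\big)
\]
is isomorphic to $(\Z/p^n)^r$. Then, after pullback to a connected finite \'etale cover of $C$, the abelian scheme $A$ has a closed subgroup scheme isomorphic to $\mu_{p^n}^r\times C$.
\end{lem}

\begin{proof}
The group $\Aut(\overline K/K)$ permutes the $T_v$, so it acts on $\Lambda$. Inertia at $v$ acts trivially on $T/T_v$, hence on $\Lambda$. After a finite \'etale cover we may therefore assume that the action is trivial. We obtain a surjection from $A[p^n]_K$, through its \'etale quotient, onto the constant group $\Lambda$.

For $\alpha\in\Lambda$, let $X_\alpha\subset A[p^n]$ be the closure of the fiber over $\alpha$. These closed sets cover $A[p^n]$ by flatness, and each of them surjects onto $C$. Suppose that $X_\alpha$ and $X_\beta$ meet above $x\in C(k)$, and fix a place $v$ over $x$. The places over $x$ are all conjugate, so there are $\overline K$-points of $X_\alpha$ and $X_\beta$ with the same specialization at $v$. Their difference lies in $T_v/p^n$, whence $\alpha=\beta$.

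The $X_\alpha$ are thus disjoint, and so open. They define a faithfully flat homomorphism $A[p^n]\to\Lambda\times C$. Its Cartier dual is a closed immersion of $\mu_{p^n}^r\times C$ into $A[p^n]^D\cong A[p^n]$.
\end{proof}

\section{A surface in the Siegel modular variety}\label{sec:surface}

Let $d=g(g+1)/2$, and let $\cA^*$ be the minimal compactification of $\cA$. We use the following known facts.

\begin{enumerate}
\item[(F1)] $\cA$ is smooth and irreducible of dimension $d$, and the universal family has open monodromy. The Kodaira--Spencer map gives $\Omega^1_{\cA}\cong\Sym^2E$. The boundary of $\cA^*$ has codimension $g$, the bundle $\lambda$ extends to an ample line bundle on $\cA^*$, and $h$ extends to a section which does not vanish identically on any boundary component \cite[Chapters IV and V]{FC}.
\item[(F2)] In $\cA$, the locus of $p$-rank at most $g-j$ has codimension $j$ \cite{Kob}, and the locus of $a$-number at least two has codimension three \cite{vdG}.
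\item[(F3)] The locus $W\subset\cA$ of $p$-rank exactly $g-1$ is irreducible, and the monodromy of the \'etale part of $A[p^\infty]$ on $W$ is all of $\GL_{g-1}(\Z_p)$. Indeed, $W$ is a non-supersingular central leaf, and such a leaf is irreducible and has maximal $p$-adic monodromy by Chai and Oort \cite[Theorems 4.1 and 5.6]{CO}.
\end{enumerate}

\begin{prop}\label{prop:surface}
There is an integral projective surface $S\subset\cA^*$ with the following properties.
\begin{enumerate}
\item $S^\circ=S\cap\cA$ is smooth, $S\setminus S^\circ$ is finite, and $h$ has no zero on $S\setminus S^\circ$.
\item Every point of $S^\circ$ has $a$-number at most one and $p$-rank at least $g-2$. Only finitely many points have $p$-rank $g-2$.
\item The zero set of $h$ on $S$ is an irreducible curve $\Delta$, and $\Aut(\overline{k(\Delta)}/k(\Delta))$ acts on $A[p^2](\overline{k(\Delta)})$ through the full group $\GL_{g-1}(\Z/p^2)$.
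\item The map $\pi_1(S^\circ)\to\pi_1(\cA)$ is surjective.
\end{enumerate}
\end{prop}

\begin{proof}
Embed $\cA^*$ in projective space by a power of $\lambda$, and let $S$ be its reduced intersection with $d-2$ general hyperplanes. We use Bertini's irreducibility theorem in the following form, valid in all characteristics \cite[\S 6]{Jou}. If an irreducible variety maps to projective space with image of dimension at least two, then the preimage of a general hyperplane is irreducible.

By this theorem $S$ is irreducible, and by Bertini's smoothness theorem $S^\circ$ is smooth. A general $S$ misses a given closed set of codimension at least three, and meets one of codimension two in a finite set. The zeros of $h$ on the boundary have codimension $g+1\geq3$. So (1) and (2) follow from (F1) and (F2).

Let $I\to W$ be the $\GL_{g-1}(\Z/p^2)$-torsor of bases of the \'etale part of $A[p^2]$. By (F3), $I$ is irreducible of dimension $d-1$, so the preimage of $S$ in $I$ is an irreducible curve. The zero set of $h$ on $S$ has pure dimension one, and all but finitely many of its points lie in $W$. This proves (3).

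For (4), let $Y\to\cA$ be a connected finite \'etale cover, and let $Y^*$ be the normalization of $\cA^*$ in $Y$. The preimage of $S$ in $Y^*$ is an intersection of $d-2$ ample divisors in an irreducible projective variety of dimension $d$. By Grothendieck's connectedness theorem \cite[Expos\'e XIII, \S 2]{SGA2}, it remains connected after any finite set is removed. Hence $Y\times_{\cA}S^\circ$ is connected.
\end{proof}

Fix such an $S$. Let $K'$ be the extension of $k(S)$ generated by the $p^2$-torsion points of the geometric generic fiber. It is finite and normal, though possibly inseparable. Let $X$ be the normalization of $S$ in $K'$, and let $X^\circ$ be the preimage of $S^\circ$. Then $X$ is a normal projective surface on which $\lambda$ is ample. The discussion of \S\ref{sec:spec} applies to $X^\circ$, with
\[
M=A[p^2](K')\cong(\Z/p^2)^g.
\]
The group $G=\Aut(K'/k(S))$ acts on $X$ and on $M$, and $M_{\gamma y}=\gamma M_y$. Write
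\[
\dv(h)=\sum_\Gamma m_\Gamma\,\Gamma\qquad(m_\Gamma>0)
\]
on $X$. Each component $\Gamma$ is a projective curve contained in $X^\circ$ which maps onto $\Delta$. Its generic point has $p$-rank $g-1$, and so determines a line $M_\Gamma\subset M$.

\begin{lem}\label{lem:transitive}
The stabilizer $G_\Gamma$ of $\Gamma$ in $G$ acts transitively on the lines of $M/M_\Gamma$.
\end{lem}

\begin{proof}
The surface $S$ is normal at the generic point of $\Delta$, and $K'/k(S)$ is a normal extension. Hence $k(\Gamma)/k(\Delta)$ is normal, and $G_\Gamma$ surjects onto its automorphism group \cite[Chapter V, \S 2.3]{Bou}. By Lemma~\ref{lem:spec}, $M/M_\Gamma$ is equivariantly identified with $A[p^2](\overline{k(\Gamma)})$, all of whose points are defined over $k(\Gamma)$. Now apply Proposition~\ref{prop:surface}(3).
\end{proof}

\section{Contracting part of the Hasse divisor}\label{sec:contract}

We use two theorems that depend on the ground field being $\overline{\F}_p$. Let $X$ be any normal projective surface over $k$.
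\begin{enumerate}
\item[(F4)] Every Weil divisor on $X$ is $\Q$-Cartier (\cite{Art}; see \cite[Theorem 4.5]{Tan}).
\item[(F5)] Every nef and big line bundle on $X$ is semiample (\cite[Corollary 0.3]{Kee}, extending \cite{Art}).
\end{enumerate}
We return to the surface $X$ of \S\ref{sec:surface}. By (F4), all intersection numbers below are defined. If $R$ is an effective divisor not containing a curve $\Gamma$, then $R\cdot\Gamma$ is a sum of non-negative local terms $(R\cdot\Gamma)_y$.

\subsection{One line modulo $p$}

\begin{prop}\label{prop:oneline}
Let $\tau\in M[p]$ be non-zero. The zero scheme $Z_\tau$ of $s_\tau$ is an effective Cartier divisor, and
\begin{equation}\label{eq:Ztau}
(p-1)Z_\tau=\sum_{\Gamma\,:\,\tau\in M_\Gamma}m_\Gamma\,\Gamma.
\end{equation}
For each $\Gamma$ occurring in this sum,
\begin{equation}\label{eq:negative}
Z_\tau\cdot\Gamma=-\frac{p-1}{2}\,\lambda\cdot\Gamma.
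\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:dlog}, $s_\tau$ has no zero on the ordinary locus. So $Z_\tau$ is supported on the projective curve $\dv(h)\subset X^\circ$, and we may regard it as a closed subscheme of $X$.

Let $y\in Z_\tau$, and let $\fm$ be the maximal ideal of $\cO_{X,y}$. The map $V$ has corank one at $y$. Choose a basis $e_1,\dots,e_g$ of $E$ near $y$ with $V(e_1)\in\fm E^{(p)}$. Then $V(e_2),\dots,V(e_g)$ is part of a basis of $E^{(p)}$. Write $s_\tau=\sum s_ie_i$ and $J=(s_1,\dots,s_g)\subset\fm$. By Lemma~\ref{lem:dlog},
\[
\sum_{i\geq2}s_iV(e_i)=s_\tau^{(p)}-s_1V(e_1)\in\fm J\,E^{(p)}.
\]
Hence $s_2,\dots,s_g\in\fm J$, and $J=(s_1)$ by Nakayama's lemma. So $Z_\tau$ is Cartier, and $s_\tau$ identifies $\cO(Z_\tau)|_{X^\circ}$ with a line subbundle $L\subset E$. Near $y$ it is generated by $u=s_\tau/s_1$, and
\begin{equation}\label{eq:Vu}
V(u)=s_1^{p-1}u^{(p)}.
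\end{equation}

The components of $Z_\tau$ are the $\Gamma$ with $\tau\in M_\Gamma$, again by Lemma~\ref{lem:dlog}. Take $y$ to be the generic point of one of them, and complete $\tau$ to a basis $\tau,\tau_2,\dots,\tau_g$ of $M[p]$. The vectors $s_{\tau_2}(y),\dots,s_{\tau_g}(y)$ are linearly independent, and $V$ is injective on their span. On the other hand, $V$ kills $u(y)\neq0$. Thus $u,s_{\tau_2},\dots,s_{\tau_g}$ is a basis of $E$ at $y$. In this basis $V$ has matrix $\mathrm{diag}(s_1^{p-1},1,\dots,1)$, which proves \eqref{eq:Ztau}.

Finally, \eqref{eq:Vu} shows that $L|_\Gamma\subset\ker(V|_\Gamma)$. Every point of $\Gamma$ has $a$-number one, so these two line subbundles are equal, and Lemma~\ref{lem:dual} gives \eqref{eq:negative}.
\end{proof}

\subsection{One hyperplane modulo $p^2$}
Fix a surjection $w\colon M\to\Z/p^2$, and set
\[
\cU=\{\Gamma: w(M_\Gamma)=0\},\qquad
D=\sum_{\Gamma\in\cU}m_\Gamma\,\Gamma,\qquad
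D'=\dv(h)-D.
\]

\begin{prop}\label{prop:hyperplane}
We have $D\cdot\Gamma<0$ for every $\Gamma\in\cU$.
\end{prop}

\begin{proof}
Fix $\Gamma\in\cU$, let $\tau$ generate $M_\Gamma[p]$, and put $R=\dv(h)-(p-1)Z_\tau$. By \eqref{eq:Ztau}, $R$ is the part of $\dv(h)$ supported on the components $\Gamma'$ for which $M_{\Gamma'}$ and $M_\Gamma$ are distinct modulo $p$. In particular $R$ is effective, does not contain $\Gamma$, and is stable under $G_\Gamma$. Since $\dv(h)$ has class $(p-1)\lambda$, equation \eqref{eq:negative} gives
\begin{equation}\label{eq:R}
R\cdot\Gamma=\frac{p+1}{2}\,\dv(h)\cdot\Gamma.
\end{equation}
We will show that $D'$ accounts for most of this intersection number.

Let $y\in R\cap\Gamma$, and let $\Gamma'$ be any component of $R$ through $y$. The lines $M_\Gamma$ and $M_{\Gamma'}$ lie in $M_y$ and are distinct modulo $p$, while $M_y$ has rank at most two by Proposition~\ref{prop:surface}(2). Therefore
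\begin{equation}\label{eq:sum}
M_y=M_\Gamma\oplus M_{\Gamma'}.
\end{equation}
In particular $M_y/M_\Gamma$ is a line in $M/M_\Gamma$. Call $y$ \emph{good} if $w(M_y)\neq0$. If $y$ is good, then \eqref{eq:sum} shows that no component of $R$ through $y$ belongs to $\cU$. So $D'\geq R$ near a good point. As $D'$ is effective and does not contain $\Gamma$, we get
\begin{equation}\label{eq:good}
D'\cdot\Gamma\geq\sum_{y\text{ good}}(R\cdot\Gamma)_y.
\end{equation}

The local numbers $(R\cdot\Gamma)_y$ are invariant under $G_\Gamma$, and the map $y\mapsto M_y/M_\Gamma$ is equivariant. By Lemma~\ref{lem:transitive}, the sum of $(R\cdot\Gamma)_y$ over the points $y$ that map to a given line of $M/M_\Gamma$ is the same for every line. Now $w$ induces a surjection $M/M_\Gamma\to\Z/p^2$, and $y$ fails to be good exactly when its line lies in the kernel. The number of lines in $(\Z/p^2)^j$ is $p^{j-1}(p^j-1)/(p-1)$. So the proportion of the lines of $M/M_\Gamma$ that lie in the kernel is
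\[
\frac{p^{g-2}-1}{p\,(p^{g-1}-1)}<\frac1{p^2}.
\]
Combining this with \eqref{eq:R} and \eqref{eq:good},
\[
D'\cdot\Gamma\geq\Big(1-\frac1{p^2}\Big)\frac{p+1}{2}\,\dv(h)\cdot\Gamma\geq\frac98\,\dv(h)\cdot\Gamma.
\]
Since $\dv(h)\cdot\Gamma>0$, we conclude that $D\cdot\Gamma=\dv(h)\cdot\Gamma-D'\cdot\Gamma<0$.
\end{proof}

\begin{rmk}
For odd $p$ the same argument works with $p$-torsion in place of $p^2$-torsion, because $(1-1/p)(p+1)/2>1$. We work modulo $p^2$ in order to include $p=2$.
\end{rmk}

\begin{cor}\label{cor:contract}
There is a birational morphism $\rho\colon X\to\overline X$ to a normal projective surface which contracts the curves in $\cU$ and is an isomorphism away from them.
\end{cor}

\begin{proof}
Enumerate $\cU$ as $\Gamma_1,\dots,\Gamma_t$, and put $b_{ij}=\Gamma_i\cdot\Gamma_j$ and $m_i=m_{\Gamma_i}$. We have $b_{ij}\geq0$ for $i\neq j$. For real numbers $x_i$,
\[
\sum_{i,j}b_{ij}x_ix_j=\sum_i\frac{D\cdot\Gamma_i}{m_i}\,x_i^2-\sum_{i<j}b_{ij}m_im_j\Big(\frac{x_i}{m_i}-\frac{x_j}{m_j}\Big)^2,
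\]
so $(b_{ij})$ is negative definite by Proposition~\ref{prop:hyperplane}. There is therefore a $\Q$-divisor $F$ supported on the $\Gamma_i$ with $(\lambda+F)\cdot\Gamma_i=0$ for all $i$.

The divisor $F$ is effective. Indeed, write $F=F^+-F^-$ with $F^\pm$ effective and without common components. If $F^-\neq0$, then $F\cdot F^-\geq-(F^-)^2>0$, whereas $F\cdot F^-=-\lambda\cdot F^-<0$.

It follows that $\lambda+F$ is big, has degree zero on each $\Gamma_i$, and has positive degree on every other curve. By (F4) and (F5), some multiple of it is a base point free line bundle. Let $\rho$ be the Stein factorization of the resulting morphism.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}

We first extract a curve from the contracted surface.

\begin{prop}\label{prop:curve}
There is a principally polarized, generically ordinary abelian scheme $A_0$ of relative dimension $g$ over a smooth projective connected curve $C_0$, with open monodromy and with all fibers of $p$-rank at least $g-1$, which has the following property. For some surjection $w\colon T(A_0)\to\Z/p^2$, we have $w(T(A_0)_v)\neq0$ at every place $v$ of non-ordinary reduction.
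\end{prop}

\begin{proof}
Keep the notation of \S\ref{sec:contract}. Let $U\subset X^\circ$ be the complement of the curves in $\cU$, the singular points, and the points of $p$-rank $g-2$. By Corollary~\ref{cor:contract}, $\rho$ identifies $U$ with the complement of a finite set in $\overline X$. A general hyperplane section $C_0$ of $\overline X$ is contained in $U$, is smooth and connected, and is not contained in the zero set of $h$. Let $A_0$ be the restriction of $A$ to $C_0$. It is generically ordinary, with all fibers of $p$-rank at least $g-1$.

Let $U'\to U$ be a connected finite \'etale cover. In the normalization of $\overline X$ in $U'$, the preimage of $C_0$ is an ample divisor, and so it is connected \cite[III.7.9]{Har}. This preimage lies in $U'$. Hence $\pi_1(C_0)\to\pi_1(U)$ is surjective. The map $U\to S^\circ$ is a dominant morphism of normal surfaces, so $\pi_1(U)$ has open image in $\pi_1(S^\circ)$. By Proposition~\ref{prop:surface}(4) and (F1), the monodromy of $A_0$ is open.

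Specialization to the generic point of $C_0$ identifies $M$ with $T(A_0)/p^2$, so we may view $w$ as a map on $T(A_0)$. Let $v$ lie over a non-ordinary point $y\in C_0$. Then $T(A_0)_v/p^2=M_y$. The point $y$ has $p$-rank $g-1$ and lies on a component $\Gamma\notin\cU$ of $\dv(h)$. Thus $M_y=M_\Gamma$, and $w(M_y)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $A_0\to C_0$ and $w$ from Proposition~\ref{prop:curve}, and write $K=k(C_0)$ and $T=T(A_0)$. Lift $w$ to a surjection $\tilde w\colon T\to\Z_p$. Then $T=\Z_pe\oplus T_0$, where $T_0=\ker\tilde w$ and $\tilde w(e)=1$. Put $m=n+1$ and
\[
T'=\Z_pe\oplus p^{-m}T_0\subset T\otimes\Q.
\]

We first realize $T'$ as the Tate module of a principally polarized abelian variety. Over $\overline K$, the group $A_0[p^m]$ is the product of its \'etale part $p^{-m}T/T$ and its multiplicative part. These factors are isotropic for the Weil pairing, and dual to each other. Let $Q$ be the product of $p^{-m}T_0/T_0$ with its annihilator in the multiplicative part. Then $Q$ is isotropic of order $p^{mg}$. So $p^m$ times the polarization of $A_0$ descends to a principal polarization on
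\[
A_1=(A_0)_{\overline K}/Q
\]
\cite[\S 23]{Mum}, and the isogeny identifies $T(A_1)$ with $T'$.

Choose a symplectic level $N$ structure on $A_1$. All of this is defined over the function field of a finite cover $C_1\to C_0$, and $A_1$ has good reduction everywhere on $C_1$ because it is isogenous to $A_0$. We obtain a morphism $C_1\to\cA$. Properties (1) and (2) of the theorem are preserved by $p$-power isogenies and by finite covers, so they hold for $A_1$. In particular the morphism is non-constant.

Let $C_2$ be the normalization of its image, and let $A_2\to C_2$ be the induced family. The map $C_2\to\cA$ is generically unramified. Since $A_1$ is the pullback of $A_2$ along the finite map $C_1\to C_2$, the family $A_2$ also satisfies (1) and (2). Moreover $T(A_2)=T'$, and
\[
T'_v=T'\cap(T_v\otimes\Q)
\]
for every place $v$ of $\overline K$.

Let $v$ be a place of non-ordinary reduction. Such places exist, because $\lambda$ has positive degree on $C_2$ and so $h$ has a zero. The line $T_v$ is generated by a vector $ae+t_0$, where $t_0\in T_0$ and, by the choice of $w$, $a\in\Z_p\setminus p^2\Z_p$. Then
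\[
a^{-1}t_0\in p^{-1}T_0=p^n\cdot p^{-m}T_0\subset p^nT'.
\]
Hence $T'_v$ is generated by $e+a^{-1}t_0$, which is congruent to $e$ modulo $p^nT'$. At all other places $T'_v=0$. Consequently
\[
T'\big/\big(p^nT'+\textstyle\sum_vT'_v\big)=T'/(p^nT'+\Z_pe)\cong(\Z/p^n)^{g-1}.
\]
By Lemma~\ref{lem:criterion}, property (3) holds on a connected finite \'etale cover $C\to C_2$. The composite $\varphi\colon C\to\cA$ is still generically unramified, and (1) and (2) persist.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $H\cong\mu_{p^n}^{g-1}\times C$ be the subgroup given by the theorem.

(1) The closed immersion $H\to A$ induces a surjection from $E$ onto the bundle of invariant differentials of $H$, which is $\cO_C^{\oplus(g-1)}$. The kernel is a line bundle, and taking determinants identifies it with $\lambda$.

Let $u\colon A\to B$ be an isogeny of degree less than $p^{n(g-1)}$, so that $u$ does not kill $H$. As $H$ is diagonalizable, the kernel of $u|_H$ at the generic point is the generic fiber of a diagonalizable subgroup $H_1\subsetneq H$. By flatness $u$ kills $H_1$, and the induced map $H/H_1\to B$ is generically a closed immersion. The Lie algebra of $H/H_1$ is a non-zero trivial bundle, so $\Lie B$ has a non-zero global section. The Hodge bundle of $B$ thus admits a non-zero map to $\cO_C$, and cannot be ample.

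(2) By (F1), $\varphi^*T_{\cA}=(\Sym^2E)^\vee$. By (1), this bundle has a trivial subbundle of rank $g(g-1)/2$, and the quotient is an iterated extension of copies of $\lambda^{-1}$ and $\lambda^{-2}$. The quotient has no sections, since $\deg\lambda>0$.

(3) We vary the kernel of an isogeny, as in Moret-Bailly's construction \cite{MB}. Let $\pi\colon B\to A^\vee\cong A$ be the dual of the isogeny $A\to A/H$. It is \'etale, with constant kernel $\Lambda\cong(\Z/p^n)^{g-1}$. The pullback $\theta$ of the polarization of $A$ has kernel $\pi^{-1}(H)$. Since $H$ is an infinitesimal thickening of the zero section and $\pi$ is \'etale, $H$ lifts uniquely to a subgroup $\tilde H\subset B$, and
\[
\ker\theta=\Lambda\times\tilde H.
\]
Let $\langle\ ,\ \rangle$ be the perfect commutator pairing on $\ker\theta$. The subgroup $\Lambda$ is isotropic because $\theta$ descends along $\pi$. The subgroup $\tilde H$ is isotropic because it is infinitesimal with \'etale dual. So the two factors are in duality.

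Let $P\cong\mu_{p^n}^{g(g-1)/2}$ be the $k$-scheme of symmetric bilinear maps $b\colon\Lambda\times\Lambda\to\mu_{p^n}$. A point $b$ of $P$ determines a homomorphism $\zeta_b\colon\Lambda\to\tilde H$ by $\langle x,\zeta_by\rangle=b(x,y)$. Its graph $\Lambda_b\subset\ker\theta$ is isotropic, since
\[
\langle x+\zeta_bx,\ y+\zeta_by\rangle=b(x,y)\,b(y,x)^{-1}=1.
\]
Hence $\theta$ descends to a principal polarization on $B/\Lambda_b$. For the universal $b$, this is a principally polarized abelian scheme over $C\times P$ that restricts to $A$ over the closed point of $P$. The level structure lifts uniquely, and we obtain a morphism
\[
\iota\colon P\to\underline{\Hom}(C,\cA)
\]
whose image is the point $[\varphi]$.

Suppose that two points $b,b'$ of $P$ with values in a local Artin $k$-algebra have the same image. Then there is an isomorphism $B/\Lambda_b\cong B/\Lambda_{b'}$ respecting polarizations and level structures. Since $N\geq3$, it reduces to the identity of $A$. The two resulting isogenies $B\to B/\Lambda_{b'}$ agree modulo nilpotents, so they are equal by rigidity of homomorphisms of abelian schemes. Thus $\Lambda_b=\Lambda_{b'}$ and $b=b'$. In particular $\iota$ is injective on tangent spaces. As $P$ is a local Artin scheme, $\iota$ is a closed immersion.
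\end{proof}

\begin{thebibliography}{SGA2}

\bibitem[Art]{Art} M. Artin, \emph{Some numerical criteria for contractability of curves on algebraic surfaces}, Amer. J. Math. \textbf{84} (1962), 485--496.

\bibitem[Bou]{Bou} N. Bourbaki, \emph{Alg\`ebre commutative, Chapitres 5 et 6}, Hermann, 1964.

\bibitem[CO]{CO} C.-L. Chai and F. Oort, \emph{Monodromy and irreducibility of leaves}, Ann. of Math. \textbf{173} (2011), 1359--1396.

\bibitem[Che]{Che} H. Cheng, \emph{Positivity of Hodge bundles and rigidity of modular morphisms in positive characteristic}, arXiv:2612.10067 (2026).

\bibitem[Fal]{Fal} G. Faltings, \emph{Arakelov's theorem for abelian varieties}, Invent. Math. \textbf{73} (1983), 337--347.

\bibitem[FC]{FC} G. Faltings and C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem[Fuj]{Fuj} T. Fujita, \emph{The sheaf of relative canonical forms of a K\"ahler fiber space over a curve}, Proc. Japan Acad. Ser. A \textbf{54} (1978), 183--184.

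\bibitem[vdG]{vdG} G. van der Geer, \emph{Cycles on the moduli space of abelian varieties}, in: Moduli of curves and abelian varieties, Vieweg, 1999, 65--89.

\bibitem[SGA2]{SGA2} A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.

\bibitem[Har]{Har} R. Hartshorne, \emph{Algebraic geometry}, Springer, 1977.

\bibitem[Hel]{Hel} D. Helm, \emph{An ordinary abelian variety with an \'etale self-isogeny of $p$-power degree and no isotrivial factors}, Math. Res. Lett. \textbf{29} (2022).

\bibitem[Jou]{Jou} J.-P. Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Birkh\"auser, 1983.

\bibitem[Kee]{Kee} S. Keel, \emph{Basepoint freeness for nef and big line bundles in positive characteristic}, Ann. of Math. \textbf{149} (1999), 253--286.

\bibitem[Kob]{Kob} N. Koblitz, \emph{$p$-adic variation of the zeta-function over families of varieties defined over finite fields}, Compositio Math. \textbf{31} (1975), 119--218.

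\bibitem[MB]{MB} L. Moret-Bailly, \emph{Familles de courbes et de vari\'et\'es ab\'eliennes sur $\mathbb{P}^1$, II: Exemples}, Ast\'erisque \textbf{86} (1981), 125--140.

\bibitem[Mum]{Mum} D. Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[R\"os1]{Ros1} D. R\"ossler, \emph{On the group of purely inseparable points of an abelian variety defined over a function field of positive characteristic}, Comment. Math. Helv. \textbf{90} (2015), 23--32.

\bibitem[R\"os2]{Ros2} D. R\"ossler, \emph{On the group of purely inseparable points of an abelian variety defined over a function field of positive characteristic, II}, Algebra Number Theory \textbf{14} (2020), 1123--1173.

\bibitem[Tan]{Tan} H. Tanaka, \emph{Minimal models and abundance for positive characteristic log surfaces}, Nagoya Math. J. \textbf{216} (2014), 1--70.

\bibitem[Yua]{Yua} X. Yuan, \emph{Positivity of Hodge bundles of abelian varieties over function fields}, Compos. Math. \textbf{157} (2021), 1964--2000.

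\end{thebibliography}

\end{document}
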